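\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[An elementary comparison of minimal log discrepancies]
{An elementary comparison of minimal log discrepancies \\ by jets of the ambient space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}

\newcommand{\mld}{\mathrm{mld}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
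\newcommand{\divi}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kawakita and of Ein and Musta\c{t}\u{a} which compares the minimal log discrepancies of a variety and of a smooth ambient space. It uses neither jets of singular schemes nor the change of variables formula.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to prove the following precise inversion of adjunction by elementary means. It is due to Kawakita \cite[Theorem 1.1]{K08} and, independently, to Ein and Musta\c{t}\u{a} \cite[Theorem 8.1]{EM09}. The terms are recalled in Section \ref{sec:defect}.

\begin{theorem}\label{thm:main}
Let $A$ be a smooth variety, and $X \subset A$ a normal $\bQ$-Gorenstein closed subvariety of codimension $c$ with ideal sheaf $\cI_X$. If $\cD_X$ is a weak l.c.i.\ defect $\bQ$-ideal sheaf of $X$, then for every closed subset $Z \subsetneq X$,
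\begin{align*}
\mld_Z(X,\cD_X)=\mld_Z(A,\cI_X^c).
\end{align*}
\end{theorem}

The theorem was first proved for hypersurfaces by Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY03}, and for local complete intersections by Ein and Musta\c{t}\u{a} \cite{EM04}. Ishii \cite{I13} and de Fernex and Docampo \cite{dFD14} later extended it to arbitrary varieties. All the proofs known to us read the left-hand side from the space of arcs of the singular variety $X$. For this they need the change of variables formula of Denef and Loeser \cite{DL99} on a singular variety. They must also decide which jets of a singular scheme lift to arcs, by Greenberg's theorem \cite{G66} or a lemma of Hensel type, and compute the fibres of the truncation maps between its jet schemes. The last two steps are carried out on an auxiliary complete intersection containing $X$.

We dispense with all of these steps. Take a log resolution of $\cI_X$ on which a single divisor $G$ dominates $X$. The right-hand side of Theorem \ref{thm:main} is an infimum indexed by the points of the resolution over $Z$. A residue computation shows that the left-hand side is the same infimum, restricted to the points of $G$. It remains to move an arc on the resolution until its base point lies on $G$, without raising its log discrepancy. To do so we take general $h_1,\ldots,h_c \in \cI_X$ and a function $\phi \notin \cI_X$ which lies in the ideal $(h_1,\ldots,h_c)$ away from $G$. \emph{An arc along which every $h_i$ vanishes to higher order than $\phi$ must be based on $G$.} Krull's principal ideal theorem supplies enough such arcs. They do not lie on $X$, and we never have to correct them to arcs on $X$, so no lifting problem arises. The only dimension formula required concerns smooth varieties, and we obtain it from the rank of a matrix.

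Thus the proof relies only on Hironaka's resolution \cite{H64}, Bertini's theorem, generic smoothness, Krull's theorem and the basic properties of simple normal crossing pairs.

Several ingredients come from earlier work. Musta\c{t}\u{a} \cite[Sections 2 and 3]{M01} used the same resolution, and compared a local complete intersection with its projectivised normal bundle. Proposition \ref{prp:adjunction} extends that comparison, and is a variant of Eisenstein's adjunction formula \cite[Section 4]{E10}. Cutting a set of jets by the coefficients of the $h_i$, and degenerating to a constant jet to see that something is left, go back to \cite[Section 1]{M01} and appear in \cite{EMY03}, \cite{K08}, \cite{EM09}. The two lemmas of Section \ref{sec:jets} are forms of results of Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM04}, and tangent maps were used in place of the change of variables formula in \cite{EM09b}, \cite{dFD20}. The closest argument to our Section \ref{sec:comparison} is the recent one of Gongyo, Nakamura and Shibata \cite[Lemma 3.2, Proposition 4.3]{GNS26}. They deduce precise inversion of adjunction for dlt pairs from lower semi-continuity of minimal log discrepancies. They too compare two minima on a log resolution, by means of valuations having high contact with a divisor. Their estimate requires the other log discrepancies on the resolution to be positive. Here the bound on the order of $\phi$ replaces that positivity, and no semi-continuity theorem is used.

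Section \ref{sec:defect} expresses both sides of Theorem \ref{thm:main} on one resolution. Section \ref{sec:jets} contains the dimension count, and Section \ref{sec:comparison} completes the proof. The ground field $k$ is algebraically closed of characteristic zero.

\section{Adjunction and the l.c.i.\ defect}\label{sec:defect}
A \textit{divisor over} a variety $V$ is a prime divisor $Q$ on a smooth variety $V'$ with a birational morphism $V' \to V$. We identify it with its valuation $\mult_Q$, and we also write $\mult_Q$ for the order along $Q$ of a rational form of top degree. A \textit{$\bQ$-ideal sheaf} is a formal product of ideal sheaves with non-negative rational exponents, and $\mult_Q$ extends to these by linearity. Let $V$ be normal and $\bQ$-Gorenstein, and let $\Delta$ be a $\bQ$-ideal sheaf or a $\bQ$-Cartier $\bQ$-divisor, not necessarily effective. The \textit{log discrepancy} of $Q$ is
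\begin{align*}
a_Q(V,\Delta):=1+\mult_Q K_{V'/V}-\mult_Q \Delta.
\end{align*}
If $V$ is smooth and a rational top form $\omega$ has divisor $-\Delta$ near the generic point of the centre of $Q$, then $a_Q(V,\Delta)=1+\mult_Q\omega$.

Every variety $V$ below comes with a morphism to $A$. The \textit{minimal log discrepancy} $\mld_Z(V,\Delta)$ is the infimum of $a_Q(V,\Delta)$ over those $Q$ whose centre is mapped into $Z$. As in \cite{K08}, it is understood to be $-\infty$ whenever this infimum is negative.

Set $d:=\dim X$, and take $r \ge 1$ such that $rK_X$ is Cartier. Write the image of $(\Omega_X^d)^{\otimes r} \to \cO_X(rK_X)$ as $\cJ_{r,X}\cO_X(rK_X)$. Let $\cJ'_X$ be the Jacobian ideal sheaf, that is, the $d$-th Fitting ideal sheaf of $\Omega_X^1$.

\begin{definition}[{\cite[Definition 2.1]{K08}}]
A $\bQ$-ideal sheaf $\cD_X$ is a \textit{weak l.c.i.\ defect $\bQ$-ideal sheaf} of $X$ if $\mult_Q\cD_X=\mult_Q\cJ'_X-\frac{1}{r}\mult_Q\cJ_{r,X}$ for every divisor $Q$ over $X$.
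\end{definition}

Theorem \ref{thm:main} is local on $A$, and is trivial if $c=0$ or $Z=\emptyset$. From now on we assume that $c \ge 1$, that $Z \neq \emptyset$, and that $A$ is affine with functions $x_1,\ldots,x_n$, where $n=d+c$, whose differentials form a basis of $\Omega_A^1$. Set $dx:=dx_1 \wedge \cdots \wedge dx_n$, and $dx_\sigma:=\bigwedge_{l \in \sigma}dx_l$ for each subset $\sigma \subset \{1,\ldots,n\}$ with $d$ elements. Since the $dx_\sigma$ generate $\Omega_X^d$, the definitions give
\begin{align}\label{eqn:jacobian}
a_Q(X,\cD_X)=1+\min_\sigma\mult_Q(dx_\sigma|_X)-\mult_Q\cJ'_X.
\end{align}

We use the standard computation on a simple normal crossing pair in the following form.

\begin{lemma}\label{lem:snc}
Let $V$ be a smooth variety over $A$, and $F=\sum_jF_j$ a reduced simple normal crossing divisor with each $F_j$ smooth, possibly disconnected. Suppose that the inverse image of $Z$ is a union of components of $F$. Then for any $b_j \in \bQ$,
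\begin{align*}
\mld_Z\Bigl(V,\sum_j(1-b_j)F_j\Bigr)=\inf_{y,\nu}\sum_{F_j \ni y}\nu_jb_j,
\end{align*}
where $y$ runs through the closed points of $V$ over $Z$, and the $\nu_j$ through the positive integers.
\end{lemma}

\begin{proof}
The log discrepancy of a divisor $Q$ with centre over $Z$ is $a_Q(V,F)+\sum_jb_j\mult_QF_j$. The first term is non-negative because $(V,F)$ is log canonical \cite[Corollary 2.31]{KM98}. The second is one of the sums in the statement, with $y$ a general point of the centre of $Q$.

Conversely, given $y$ and $\nu$, let $q$ be the greatest common divisor of the $\nu_j$. The component through $y$ of $\bigcap_{F_j \ni y}F_j$ lies over $Z$. Its weighted blow-up with weights $\nu_j/q$ gives a divisor $Q$ with $a_Q(V,F)=0$, and hence with log discrepancy $\frac{1}{q}\sum\nu_jb_j$. This proves the lemma when all the sums are non-negative. If one is negative, then the left-hand side is $-\infty$ by convention, and so is the right-hand side by scaling $\nu$.
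\end{proof}

Let $W \subsetneq X$ be the union of $Z$ and the singular locus of $X$. Blow up $A$ along $X$ and apply Hironaka's theorem. We obtain a projective birational morphism $f \colon \bar{A} \to A$ from a smooth variety such that
\begin{enumerate}
\item
over $A \setminus W$ it is the blow-up along $X \setminus W$,
\item
$\cI_X\cO_{\bar{A}}$ is invertible, with simple normal crossing support $G+\sum_jE_j$, where the prime divisor $G$ dominates $X$ and the prime divisors $E_j$ are mapped into $W$, and
\item
$f^{-1}(Z)$ is the union of some of the $E_j$.
\end{enumerate}
Write $\cI_X\cO_{\bar{A}}=\cO_{\bar{A}}(-G-R)$, so that $R$ is supported on $\sum_jE_j$. As $G$ has coefficient $c-1$ in $K_{\bar{A}/A}$, there are integers $a_j$ such that
\begin{align}\label{eqn:crepant}
K_{\bar{A}/A}-c(G+R)=-G-\Delta, \qquad \Delta=\sum_j(1-a_j)E_j.
\end{align}
Hence $(A,\cI_X^c)$ and $(\bar{A},G+\Delta)$ have the same log discrepancies. Lemma \ref{lem:snc}, applied on $\bar{A}$ and on $G$, yields
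\begin{align}
\mld_Z(A,\cI_X^c)&=\inf_{y \in f^{-1}(Z),\ \nu}\ \sum_{E_j \ni y}\nu_ja_j,\label{eqn:mldA}\\
\mld_Z(G,\Delta|_G)&=\inf_{y \in f^{-1}(Z) \cap G,\ \nu}\ \sum_{E_j \ni y}\nu_ja_j.\label{eqn:mldG}
\end{align}

\begin{proposition}\label{prp:adjunction}
$\mld_Z(X,\cD_X)=\mld_Z(G,\Delta|_G)$.
\end{proposition}

\begin{proof}
We pass from $X$ to a resolution $\bar{X}$, then to a projective bundle $P$ over $\bar{X}$, and finally to $G$, which is birational to $P$.

\textit{From $X$ to $\bar{X}$.} For a $c$-tuple $h=(h_1,\ldots,h_c)$ of elements of $\cI_X$, define the minor $M(h,\sigma)$ by
\begin{align*}
dh_1 \wedge \cdots \wedge dh_c \wedge dx_\sigma=M(h,\sigma)\,dx.
\end{align*}
These minors generate $\cJ'_X$. Take a resolution $\bar{X} \to X$, isomorphic outside $W$, on which $\cJ'_X$ and the ideal sheaf of $Z$ become invertible and the inverse image of $W$ is a simple normal crossing divisor. Then $\bar{X}$ is covered by open sets $U$ on each of which a single minor $M=M(h,\sigma)$ generates $\cJ'_X\cO_{\bar{X}}$. For such $(U,h,\sigma)$, the $dh_i$ form a basis of the kernel of $\Omega_A^1 \otimes k(X) \to \Omega_X^1 \otimes k(X)$. Consider the rational $d$-form $\eta:=(dx_\sigma/M)|_X$. By Cramer's rule,
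\begin{align}
dx_\tau|_X&=M(h,\tau)\,\eta &&\text{for every $\tau$},\label{eqn:cramer1}\\
dh'&=\sum_i\lambda_i\,dh_i \ \text{ in } \Omega_A^1 \otimes k(X) &&\text{for every $h' \in \cI_X$},\label{eqn:cramer2}
\end{align}
where $\lambda_iM$ is the minor obtained from $M$ on replacing $h_i$ by $h'$. In particular $\lambda_i$ is regular on $U$.

By (\ref{eqn:jacobian}) and (\ref{eqn:cramer1}), we have $a_Q(X,\cD_X)=1+\mult_Q\eta$ whenever the centre of $Q$ meets $U$. So the divisors $-\divi\eta$ on the sets $U$ glue to a divisor $\Gamma$ on $\bar{X}$, and $\mld_Z(X,\cD_X)=\mld_Z(\bar{X},\Gamma)$. By (\ref{eqn:jacobian}), $\Gamma$ is supported over $W$.

\textit{From $\bar{X}$ to $P$.} Let $\cN$ be the $\cO_{\bar{X}}$-submodule of $\Omega_A^1 \otimes k(X)$ generated by the $dh'$ with $h' \in \cI_X$. By (\ref{eqn:cramer2}) it is free on $U$ with basis $dh_1,\ldots,dh_c$. Let $p \colon P=\Proj\Sym\cN \to \bar{X}$ be the associated projective bundle. As $p$ is smooth and surjective, Lemma \ref{lem:snc} gives $\mld_Z(\bar{X},\Gamma)=\mld_Z(P,p^*\Gamma)$.

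\textit{From $P$ to $G$.} Both $P$ and $G$ are proper over $X$, and both equal $\Proj\Sym(\cI_X/\cI_X^2)$ over a dense open subset of $X$. So the divisors $Q$ over them are the same, and it suffices to show that $a_Q(P,p^*\Gamma)=a_Q(G,\Delta|_G)$ for each $Q$.

Choose $(U,h,\sigma)$, and number the $h_i$, so that the centre of $Q$ on $P$ meets the chart $U \times \bA^{c-1}$ with fibre coordinates $z_i:=dh_i/dh_1=(h_i/h_1)|_G$ for $2 \le i \le c$. On this chart the form $\omega:=dz_2 \wedge \cdots \wedge dz_c \wedge \eta$ has divisor $-p^*\Gamma$. Hence $a_Q(P,p^*\Gamma)=1+\mult_Q\omega$.

Let $\xi$ be the generic point of the centre of $Q$ on $G$, and let $h' \in \cI_X$ generate $\cI_X\cO_{\bar{A}}$ at $\xi$. By (\ref{eqn:cramer2}), the function $(h'/h_1)|_G=\lambda_1+\sum_{i \ge 2}\lambda_iz_i$ has no pole along $Q$. Therefore $h_1/h' \in \cO_{\bar{A},\xi}$ is a unit, and $\divi h_1=G+R$ near $\xi$. By (\ref{eqn:crepant}), the form
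\begin{align*}
\frac{dx}{h_1^c}=\frac{dh_1}{h_1} \wedge d\Bigl(\frac{h_2}{h_1}\Bigr) \wedge \cdots \wedge d\Bigl(\frac{h_c}{h_1}\Bigr) \wedge \frac{dx_\sigma}{M}
\end{align*}
on $\bar{A}$ has divisor $-G-\Delta$ near $\xi$. Its residue along $G$ is $\omega$, which thus has divisor $-\Delta|_G$ near $\xi$. Hence $a_Q(G,\Delta|_G)=1+\mult_Q\omega$ as well.
\end{proof}

\section{Jets on smooth varieties}\label{sec:jets}
An \textit{arc} on a smooth variety $V$ of dimension $n$ is a $k$-morphism $\alpha \colon \Spec k[[t]] \to V$. It is \textit{based} at the image $\alpha(0)$ of the closed point, and its \textit{$m$-jet} is its reduction modulo $t^{m+1}$. We write $\ord_\alpha$ for the order in $t$ of the pull-back of a function or a divisor. The $m$-jets are the closed points of a smooth variety $J_mV$. If $y_1,\ldots,y_n$ are \'etale coordinates on $V$, then the coefficients of $1,t,\ldots,t^m$ in the $y_l(\alpha)$ are \'etale coordinates on $J_mV$. The truncation $J_NV \to J_mV$ for $N \ge m$ is a locally trivial fibration in affine spaces, so inverse images under it preserve codimension. See \cite[Section 2]{EM09} for these elementary facts.

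Let $B$ be a reduced simple normal crossing divisor on $\bar{A}$ which contains the exceptional locus of $f$. For an arc $\alpha$ on $\bar{A}$ not contained in $B$, the \textit{type} of $\alpha$ is the collection of its orders along the components of $B$. The number
\begin{align*}
\ell(\alpha):=\ord_\alpha(K_{\bar{A}/A}+B)
\end{align*}
depends only on the type. Let $C_m(\alpha) \subset J_mA$ be the closure of the set of $m$-jets of the arcs $f \circ \beta$, where $\beta$ has the same type as $\alpha$.

\begin{lemma}\label{lem:codim}
If $m \ge \ell(\alpha)$, then $C_m(\alpha)$ has pure codimension $\ell(\alpha)$ in $J_mA$.
\end{lemma}

\begin{proof}
Let $Y \subset J_m\bar{A}$ be the set of $m$-jets of the arcs $\beta$ of the same type as $\alpha$, and fix one such $\beta$. Take coordinates $y_1,\ldots,y_n$ at $\beta(0)$ in which the components of $B$ through $\beta(0)$ are coordinate hyperplanes. Set $w_l:=\ord_\beta y_l$ if $y_l$ defines such a component, and $w_l:=0$ otherwise. Note that $w_l \le \ell(\alpha) \le m$. Near the jet of $\beta$, the set $Y$ is defined by the vanishing of the first $w_l$ coefficients of each $y_l$. Hence $Y$ is locally closed and smooth, with tangent space $\bigoplus_lt^{w_l}\Lambda \subset \Lambda^n$ at this jet, where $\Lambda:=k[t]/(t^{m+1})$.

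By the chain rule, the differential of $J_m\bar{A} \to J_mA$ at this jet is the endomorphism of $\Lambda^n$ given by the Jacobian matrix $(\partial x/\partial y)(\beta)$. So the differential of $Y \to J_mA$ has cokernel $\Lambda^n/\Phi\Lambda^n$, where
\begin{align*}
\Phi:=\frac{\partial x}{\partial y}(\beta) \cdot \diag(t^{w_1},\ldots,t^{w_n}).
\end{align*}
The determinant of $\Phi$ has order $\ell(\alpha)$. Thus $k[[t]]^n/\Phi k[[t]]^n$ has length $\ell(\alpha)$, is killed by $t^{m+1}$, and equals $\Lambda^n/\Phi\Lambda^n$. The differential therefore has corank $\ell(\alpha)$ at every point of $Y$. By generic smoothness, the image of each component of $Y$ has codimension $\ell(\alpha)$.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $T$ be a non-empty locally closed subset of $J_NA$. Then there is an arc $\beta$ on $\bar{A}$, not contained in $B$, such that the $N$-jet of $f \circ \beta$ lies in $T$ and $\ell(\beta) \le \codim T$.
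\end{lemma}

\begin{proof}
We may assume that $T$ is irreducible. Take a non-zero function $\psi$ on $A$ which vanishes on $f(B)$. Let $\theta$ be an arc with $N$-jet in $T$, written in formal coordinates centred at $\theta(0)$. The series $\psi(\theta(t)+u) \in k[[t,u_1,\ldots,u_n]]$ is non-zero, and the substitution $u=t^{N+1}v$ sends distinct monomials to distinct monomials. So for a suitable $v \in k^n$, the function $\psi$ has finite order $q$ along the arc $\theta+t^{N+1}v$.

The set $\Sigma$ of arcs on $A$ with $N$-jet in $T$ and with $\ord\psi \le q$ is therefore non-empty. As $f$ is proper, and is an isomorphism over $\{\psi \neq 0\}$, each arc in $\Sigma$ lifts to $\bar{A}$. The lift has order at most $q$ along each component of $B$, so finitely many lifts $\beta_1,\ldots,\beta_s$ represent all the types which occur. Take $m$ at least $N$, $q$ and all the $\ell(\beta_i)$. The $m$-jets of the arcs in $\Sigma$ form a non-empty open subset of the inverse image of $T$ in $J_mA$, and they lie in $\bigcup_iC_m(\beta_i)$. By Lemma \ref{lem:codim}, $\ell(\beta_i) \le \codim T$ for some $i$.
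\end{proof}

\section{Comparison of the two infima}\label{sec:comparison}
By Proposition \ref{prp:adjunction}, it remains to prove that the infima (\ref{eqn:mldA}) and (\ref{eqn:mldG}) agree.

Let $h_1,\ldots,h_c$ now be general $k$-linear combinations of a finite set of generators of $\cI_X$. On $\bar{A}$ we have $\divi h_i=G+R+H_i$, where the $H_i$ are general members of a base point free linear system. By Bertini's theorem,
\begin{align*}
B:=G+\sum_jE_j+\sum_iH_i
\end{align*}
is a reduced simple normal crossing divisor, and we apply Section \ref{sec:jets} to it. By (\ref{eqn:crepant}) we have $K_{\bar{A}/A}+B=\sum_ja_jE_j+\sum_i\divi h_i$. Hence every arc $\alpha$ on $\bar{A}$ not contained in $B$ satisfies
\begin{align}\label{eqn:ell}
\ell(\alpha)=a(\alpha)+\sum_i\ord_\alpha h_i, \qquad \text{where } a(\alpha):=\sum_ja_j\ord_\alpha E_j.
\end{align}

The $h_i$ generate $\cI_X$ at the generic point of $X$, so there is a function $\phi_1 \notin \cI_X$ on $A$ with $\phi_1\cI_X \subset (h_1,\ldots,h_c)$. Since the $E_j$ are mapped into $W \subsetneq X$, there is also a function $\phi_2 \notin \cI_X$ on $A$ with $\divi\phi_2 \ge R$ on $\bar{A}$. Outside $G$ we have $\phi_2 \in \cI_X\cO_{\bar{A}}$. The product $\phi:=\phi_1\phi_2$ thus satisfies
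\begin{align}\label{eqn:phi}
\phi \notin \cI_X, \qquad \phi \in (h_1,\ldots,h_c)\cO_{\bar{A}} \ \text{ on } \bar{A} \setminus G.
\end{align}

\begin{proposition}\label{prp:move}
Let $\alpha$ be an arc on $\bar{A}$, not contained in $B$, based on $f^{-1}(Z)$. Then there is an arc $\beta$ on $\bar{A}$, not contained in $B$, based on $f^{-1}(Z) \cap G$, such that $a(\beta) \le a(\alpha)$.
\end{proposition}

\begin{proof}
Set $p_i:=\ord_\alpha h_i$. Fix $m \ge \max\{\ell(\alpha),p_1,\ldots,p_c\}$ and set $S:=C_m(\alpha)$. Every jet in $S$ is based on $Z$ and satisfies $h_i \equiv 0 \bmod t^{p_i}$, because these conditions are closed and hold for all arcs of the type of $\alpha$. Moreover $S$ contains the $m$-jet of $f \circ \alpha(\lambda t)$ for every $\lambda \in k \setminus \{0\}$, and hence also for $\lambda=0$. That is, $S$ contains the constant jet at $z:=f(\alpha(0))$.

Normalise a curve in $X$ through $z$ on which $\phi$ is not identically zero. This gives an arc $\delta$ on $A$, based at $z$, with $h_i(\delta)=0$ for all $i$ and $\phi(\delta) \neq 0$. The arc $\gamma(t):=\delta(t^{m+1})$ has the same properties, and its $m$-jet is constant, so it lies in $S$. Fix $N \ge \max\{m,\ord_\gamma\phi\}$. Let $T \subset J_NA$ be the locally closed set of jets lying over $S$ such that
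\begin{align}\label{eqn:T}
h_1 \equiv \cdots \equiv h_c \equiv 0, \qquad \phi \not\equiv 0 \pmod{t^{N+1}}.
\end{align}
It contains the $N$-jet of $\gamma$, so it is non-empty. Over $S$, the condition on $h_i$ consists of $N+1-p_i$ equations, and the condition on $\phi$ is open. By Krull's theorem, Lemma \ref{lem:codim} and (\ref{eqn:ell}),
\begin{align*}
\codim T \le \ell(\alpha)+\sum_i(N+1-p_i)=a(\alpha)+c(N+1).
\end{align*}

Let $\beta$ be the arc which Lemma \ref{lem:arc} provides for $T$. It is based on $f^{-1}(Z)$. By (\ref{eqn:T}) we have $\ord_\beta\phi<N+1 \le \ord_\beta h_i$ for all $i$, so (\ref{eqn:phi}) forces $\beta(0) \in G$. Finally, by (\ref{eqn:ell}),
\[
a(\beta)=\ell(\beta)-\sum_i\ord_\beta h_i \le \codim T-c(N+1) \le a(\alpha).\qedhere
\]
\end{proof}

Since $B$ has simple normal crossings, every pair $(y,\nu)$ in (\ref{eqn:mldA}) is realised by an arc not contained in $B$, based at $y$, with order $\nu_j$ along each $E_j \ni y$. So (\ref{eqn:mldA}) is the infimum of $a(\alpha)$ over the arcs not contained in $B$ and based on $f^{-1}(Z)$, while (\ref{eqn:mldG}) is the infimum over those based on $f^{-1}(Z) \cap G$. The two are equal by Proposition \ref{prp:move}. Together with Proposition \ref{prp:adjunction} this gives
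\begin{align*}
\mld_Z(X,\cD_X)=\mld_Z(G,\Delta|_G)=\mld_Z(A,\cI_X^c),
\end{align*}
and Theorem \ref{thm:main} is proved.

\begin{remark}
The hypothesis that $X$ is normal and $\bQ$-Gorenstein was used only to obtain (\ref{eqn:jacobian}). For an arbitrary variety $X$, the right-hand side of (\ref{eqn:jacobian}) is by definition the Mather--Jacobian log discrepancy. The same proof therefore shows that the minimal Mather--Jacobian log discrepancy of $X$ along $Z$ equals $\mld_Z(A,\cI_X^c)$, as was proved in \cite{I13} and \cite{dFD14}.
\end{remark}

\end{document}
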